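\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newcommand{\Nn}{\mathbb{N}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\I}{\mathbf{1}}
\newcommand{\Om}{\Omega}
\newcommand{\e}{\epsilon}
\newcommand{\res}{\upharpoonright}

\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem*{claim}{Claim}

\begin{document}

\title{A Hypergraph Regularity Lemma\\ for Measurable Structures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Tao's algebraic regularity lemma cuts a graph definable in a finite field into boundedly many pieces, all of them quasirandom. For graphs, this is known to follow from the definability of the counting measure. The extension to hypergraphs, due to Chevalier and Levi, rests on the Galois theory of difference fields.

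We prove the hypergraph lemma, in every arity, for every asymptotic class of finite structures. We deduce that every theory which is measurable in the sense of Macpherson and Steinhorn has $n$-amalgamation for independent systems of models, for all $n$. We also show that a hypergraph limit is a step limit exactly when each of its rooted densities takes finitely many values, and that step limits are finitely forcible. This extends a theorem of Lov\'asz and S\'os from graphs to hypergraphs.
\end{abstract}

\tableofcontents

\section{Introduction}

In this paper, we show that the algebraic hypergraph regularity lemma of Chevalier and Levi \cite{CL} needs no algebra. It holds whenever the densities in each definable family take finitely many values and vary definably. There are three main results. The first is the regularity lemma for arbitrary asymptotic classes of finite structures. The second is a higher stationarity and amalgamation theorem for all measurable theories. The third characterises step limits of hypergraphs, and shows that each of them is determined by finitely many densities.

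Tao's lemma \cite{Tao} concerns a graph $\phi(x,y)$ definable in a finite field $F_q$. It partitions the vertices into a number of parts depending only on $\phi$, so that every pair of parts is regular with error $O(q^{-1/4})$. In Szemer\'edi's lemma, by contrast, some pairs may be irregular and the number of parts grows as the error shrinks. Pillay and Starchenko \cite{PS}, and independently Hrushovski, saw that the only fact about fields needed here is the counting theorem of \cite{CDM}. The conclusion of that theorem is the definition of an \emph{asymptotic class} \cite{MS,Elwes}, and its infinite counterpart is the definition of a \emph{measurable structure}. So the graph lemma is a theorem about measures; see also \cite{GMS}.

No such explanation was available for hypergraphs. Chevalier and Levi proved the hypergraph lemma for finite fields and for the difference fields $K_q=(F_q^{alg},x^q)$. They describe definable sets by Galois covers, and they obtain quasirandomness from linear disjointness of field extensions. A general measurable structure offers nothing to take the place of these fields.

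Let $\C$ be an asymptotic class in which densities are estimated with error $O(\e)$, and let $\phi\subseteq X_1\times\dots\times X_n$ be definable. Theorem \ref{thm:finite} gives a partition of each product $X_u=\prod_{i\in u}X_i$ into boundedly many parts, with no exceptional part. Every part $W$ is quasirandom inside the set $W^-$ cut out by the parts below it, and $\phi$ is a union of parts. In particular, if $Z\subseteq W^-$ is given by arbitrary conditions on proper subsets of the coordinates, then
\[
\Big||W\cap Z|-\frac{|W|}{|W^-|}|Z|\Big|=O(\e^{2^{-|u|}})|X_u|.
\]
For $\e=q^{-1/2}$ this is the bound of \cite{CL}. As in \cite{CL}, the partitions become definable on a cover (Theorem \ref{thm:regular}). Our covers may have infinite fibres, whereas theirs are finite.

The second result is model theoretic. In a measurable theory, the measure of $\phi_1(z,a_1)\wedge\phi_2(z,a_2)$, for $a_1,a_2$ independent over a model, depends only on their separate types. Theorem \ref{thm:stationarity} is the analogue for $n$ formulas whose parameters lie in the $n$ faces of an independent system of models. Theorem \ref{thm:amalgamation} says that every such system can be completed. For ACFA the corresponding statements are the stationarity theorem of \cite{CL} and the generalised independence theorem of \cite{CH}. Both hold there for algebraically closed sets, but an example shows that in general one needs models.

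The third result shows that our hypothesis is the right one. A \emph{step limit} is a limit of $k$-uniform hypergraphs which can be generated from independent random labels, drawn from a finite set, on the sets of at most $k$ vertices. Each rooted density of a step limit takes finitely many values. Theorem \ref{thm:limits} proves the converse, and shows that step limits are finitely forcible. For $k=2$ the last statement is the theorem of Lov\'asz and S\'os \cite{LS} on generalised quasirandom graphs.

\bigskip

The difficulty can be seen in a small example. Give each pair of vertices a random label $u_{xy}\in\mathbb{Z}/2\mathbb{Z}$ and let $\phi(x,y,z)$ say that $u_{xy}+u_{yz}+u_{zx}=0$. The regular partition of the pairs is given by $u$, but $\phi$ determines $u$ only up to a coboundary. A representative must be chosen, and the choices for different pairs must fit together. Sampling some reference vertices makes such choices correctly for most tuples. To reach all tuples with a bounded number of parts, one has to correct the remaining errors.

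We argue by induction on the arity. Regarding one vertex as a parameter lowers the arity by one. The induction hypothesis then provides a positive semidefinite function which compares two choices of that vertex. It takes finitely many values, so the choices fall into finitely many classes, each of measure at least some $\gamma>0$. An approximate decomposition can now be corrected by a majority vote within each class. After the vote, the errors are confined to a set which does not depend on that vertex. We vote once for each vertex, and the errors disappear.

\bigskip

Several earlier results are close to ours. Hrushovski \cite{Hru} proves a higher independence theorem for definable measures which holds for almost all types. Evans \cite{Evans} derives a weak amalgamation property for measurable structures from hypergraph removal. Braunfeld, Jahel and Marimon \cite{BJM} use exchangeability to show that certain homogeneous structures are not measurable. Our amalgamation theorem has no exceptional set of types. Chernikov and Towsner \cite{CT} prove a strong regularity lemma for measures of intersections in arbitrary probability spaces, and \cite{TW,CW,Tong} improve the hypergraph regularity lemmas of \cite{Gowers,RS} under other tameness assumptions. In those results the number of parts depends on the error.

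We take the language of systems, refinements and doublings from \cite{CL}, and the box norm from \cite{Gowers}. Regularisation by random sampling appears in \cite{Ishigami,Austin}. Inner products with finitely many values are studied in \cite{ChevalierHrushovski}. Correction by majority vote goes back to \cite{BLR}.

\bigskip

Section 2 sets up measured structures and systems. Section 3 proves the decomposition theorem and constructs regular refinements. Section 4 proves the stochastic independence, stationarity and amalgamation theorems. Section 5 treats finite hypergraphs and their limits.

\section{Definable measures and systems}

\subsection{Measured structures}

\emph{We fix a first order structure $M$.}

\medskip

\noindent\textbf{Convention:} ``Definable'' means definable without parameters unless we say otherwise; we name parameters by constants when we need them. A \emph{definable function} is a real function with finitely many values and definable level sets. ``Almost everywhere'' means outside a definable set of measure zero.

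\begin{definition}
A kernel $\kappa(y|x)$ assigns to each $a\in M^x$ a finitely additive probability measure $\kappa_a$ on the subsets of $M^y$ definable with parameters, so that for every definable function $f(x,y,z)$ the function
\[
(a,c)\mapsto\int f(a,y,c)\,d\kappa_a(y)
\]
is definable. Two kernels commute if, for all values of all parameters, the two iterated integrals of any definable function agree.
\end{definition}

We freely rename variables and add unused conditioning variables. The empty tuple carries a trivial kernel. There are two further operations. The \emph{composite} of $\kappa(y|x)$ and $\lambda(y'|x,y)$ samples $y$ and then $y'$. For a definable set $S(x,y)$, \emph{conditioning} $\kappa$ on $S$ replaces $\kappa_a$ by its normalised restriction to $S(a,y)$ when this set has positive measure, and leaves $\kappa_a$ unchanged otherwise.

\begin{definition}
A measured structure is a structure $M$ with a family $\K$ of kernels which is closed under these operations, and in which any two kernels, equal or not, commute.
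\end{definition}

Any commuting family of kernels generates such a family. Indeed, iterated integrals can be exchanged one at a time, and conditioning only multiplies the integrand by a definable function.

\medskip

\noindent\textbf{Example:} Recall from \cite{MS,EM} that $M$ is \emph{measurable} if every nonempty set $X$ definable with parameters has a dimension in $\Nn$ and a positive real measure, subject to the following rules. In a definable family these take finitely many values, on definable sets of parameters. A finite set has dimension $0$ and measure $|X|$. A disjoint union has the largest of the dimensions, and the measures in that dimension add. If all fibres of a definable surjection $X\to Y$ have dimension $d$ and measure $m$, then $\dim X=\dim Y+d$ and the measure of $X$ is $m$ times that of $Y$.

Write $\mu_X$ for the normalised measure on $X$, which vanishes on the sets of smaller dimension. For every definable family of nonempty sets $X_a$, the map $a\mapsto\mu_{X_a}$ is a kernel. These kernels commute, since both iterated integrals for $\mu_X$ and $\mu_Y$ give $\mu_{X\times Y}$. So a measurable structure is a measured structure. So is an ultraproduct of a multidimensional asymptotic class \cite{AMSW}, with its normalised counting measures, although its theory need not be simple.

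\subsection{Systems and refinements}

\emph{We fix a measured structure $(M,\K)$. All kernels belong to $\K$, and $V$ is a nonempty finite set.}

\medskip

Suppose that finitely many variables are sampled one after another, each by a kernel depending on some earlier ones. Two consecutive variables can be exchanged when the second does not depend on the first. Hence every order which respects the dependencies gives the same joint measure. We use this without comment, and we identify constructions which differ only by such a reordering.

\begin{definition}
A system $\Om$ on $V$ consists of a tuple of variables $x_v$ and a kernel $\kappa_v(x_v|x_{<v})$ for every $v\subseteq V$, including $v=\emptyset$. Here $x_{<v}=(x_w)_{w\subsetneq v}$. We write $\Pp$ and $\int$ for the joint measure and its integral, and $\Om\res u$ for the system formed by the subsets of $u$.

A refinement $\Om'$ of $\Om$ is a system with variables $x'_v=(x_v,y_v)$ whose kernel at $v$ is the composite of $\kappa_v$ and a kernel $\lambda_v(y_v|x_v,x'_{<v})$.
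\end{definition}

The basic example has one variable for each singleton $\{i\}$, ranging over a set $X_i$, and no other variables. A refinement attaches some further random data to each tuple of vertices.

A function on $\Om$ pulls back to a function on $\Om'$, which we denote by the same letter. In $\Om'$ we may sample all the $x_v$ before all the $y_v$. So a definable function on $\Om'$ has an \emph{average} over the $y_v$, which is a definable function on $\Om$. A refinement of a refinement is a refinement. Any two refinements have a common refinement, obtained by adding both families of new variables.

\subsection{Quasirandom functions and flat functions}

\emph{$\Om$ is a system on $V$, and $n=|V|$. All functions are definable.}

\medskip

The \emph{doubling} of $\Om$ has a variable $x_{v,\iota}$ for every $v\subseteq V$ and $\iota:v\to\{0,1\}$. It is sampled by $\kappa_v$ from the variables $x_{w,\iota\res w}$ with $w\subsetneq v$. Each $\iota:V\to\{0,1\}$ picks out a copy of $\Om$, and thus a copy $f^\iota$ of any function $f$ on $\Om$. The \emph{box norm} is defined by
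\[
\|f\|^{2^n}=\int\prod_{\iota}f^\iota ,
\]
where the integral is over the doubling.

\begin{definition}
A function $f$ on $\Om$ is quasirandom if $\|f\|=0$. It omits $i\in V$ if it depends only on the $x_v$ with $i\notin v$. It is cylindrical if it is a polynomial in functions each of which omits some element of $V$. It is flat if, on some refinement of $\Om$, it is equal almost everywhere to a cylindrical function.
\end{definition}

\begin{lemma}\label{lem:box}
The box norm is a seminorm, it is unchanged by pullback to a refinement, and $|\int f|\leq\|f\|$. If $g$ omits some $i$, then $\|fg\|\leq\|f\|\sup|g|$.
\end{lemma}

\begin{proof}
Fix $i$ and condition on the $x_{v,\iota}$ with $i\notin v$. The variables with $\iota(i)=0$ and those with $\iota(i)=1$ are then independent and identically distributed. So $\|f\|^{2^n}$ is the integral of the square of the conditional integral of $\prod_{\iota(i)=0}f^\iota$. A function omitting $i$ comes out of this conditional integral, which gives the last statement.

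One application of the Cauchy--Schwarz inequality for each $i$ gives $|\int\prod_\iota f_\iota^\iota|\leq\prod_\iota\|f_\iota\|$ for any functions $f_\iota$. The triangle inequality follows by expanding. The bound on $\int f$ follows by taking all but one of the $f_\iota$ to be $1$. Finally, the new variables of a refinement integrate out.
\end{proof}

\begin{lemma}\label{lem:flat}
The flat functions form an algebra, closed under pullback and under composition with arbitrary real functions. If $g$ is flat and $r$ is quasirandom, then $gr$ is quasirandom and $\int gr=0$.
\end{lemma}

\begin{proof}
For the first statement, pass to common refinements and note that every function on a finite set of reals is a polynomial. For the second, pass to a refinement on which $g$ is cylindrical and apply Lemma \ref{lem:box}.
\end{proof}

\section{The decomposition theorem and regular systems}

\emph{We keep the measured structure $(M,\K)$. All functions are definable.}

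\subsection{The flat part of a function}

The following theorem is the heart of the paper. We prove it in Section \ref{sec:majority}, by induction on $|V|$.

\begin{theorem}[The Decomposition Theorem]\label{thm:decomposition}
Every function on a system is the sum of a flat function and a quasirandom function.
\end{theorem}

By Lemma \ref{lem:flat}, a function which is both flat and quasirandom vanishes almost everywhere. So the decomposition is unique almost everywhere when it exists. We write $\Pi f$ for the flat part of $f$. It behaves like a conditional expectation.

\begin{lemma}\label{lem:projection}
Suppose that Theorem \ref{thm:decomposition} holds for all systems on $V$. Then the following hold for such systems, almost everywhere.
\begin{enumerate}
\item $\Pi$ is linear, and $\Pi(gf)=g\Pi f$ when $g$ is flat.
\item If $f\geq0$, then $\Pi f\geq0$.
\item $\Pi$ commutes with pullback to a refinement and with averaging from a refinement. In particular, the average of a flat function is flat.
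\end{enumerate}
\end{lemma}

\begin{proof}
Statement (1) and the statement about pullback follow from Lemma \ref{lem:flat} and uniqueness. For (2), the set $S=\{\Pi f<0\}$ has a flat indicator, so $\int_S\Pi f=\int_Sf\geq0$ and $S$ is null.

Let $F$ be a function on a refinement, and write its average as $h+r$ with $h$ flat and $r$ quasirandom. If $F$ is flat, then $\int r^2=\int r(h+r)=\int rF=0$. If $F$ is quasirandom, then $\int h^2=\int hF=0$. So averaging preserves both summands.
\end{proof}

\subsection{Links}

\emph{$\Om$ is a system on $V$ with $|V|\geq2$, and $i\in V$.}

\medskip

Write a point of $\Om$ as $(x,z)$, where $x$ collects the variables $x_v$ with $i\notin v$ and $z$ collects the others. Given $x$, the tuple $z$ is sampled by a kernel $\nu(z|x)$.

\begin{definition}
The $m$-fold link $\Om_i^m$ is the system on $V\setminus\{i\}$ whose variables at $w$ are $x_w$ together with $m$ copies of $x_{w\cup\{i\}}$. The $a$-th copy is sampled by $\kappa_{w\cup\{i\}}$, using the $a$-th copies of the earlier variables.
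\end{definition}

Thus a point of $\Om_i^m$ is a tuple $(x,z_1,\dots,z_m)$, where the $z_a$ are independent given $x$, each with law $\nu_x$. The systems $\Om^1_i$ and $\Om$ have the same points and the same measure.

\begin{lemma}\label{lem:links}
\begin{enumerate}
\item $\Om_i^{m+1}$ is a refinement of $\Om_i^m$. If $\Om'$ is a refinement of $\Om$, then $(\Om')_i^m$ is a refinement of $\Om_i^m$.
\item A function which is flat on $\Om_i^1$ is flat on $\Om$.
\item A function $r$ is quasirandom on $\Om$ if and only if $r(x,z)r(x,z')$ is quasirandom on $\Om_i^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Statement (1) is immediate from the definitions. For (2), take a refinement of $\Om_i^1$ and place its new variable at $w$ on the set $w\cup\{i\}$. This gives a refinement of $\Om$ with the same points and measure. A function which omits $j$ in the first sense omits $j$ in the second. For (3), the doubling of $\Om_i^2$ is the doubling of $\Om$, and the two integrands agree.
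\end{proof}

The next proposition produces the gap $\gamma$ on which the rest of the proof depends.

\begin{proposition}\label{prop:classes}
Suppose that Theorem \ref{thm:decomposition} holds for systems on $V\setminus\{i\}$. Let $f$ be a function on $\Om$ with $|f|\leq1$. Then there are $\gamma>0$ and a definable family of equivalence relations $z\sim_xz'$ such that:
\begin{enumerate}
\item the indicator of $z\sim_xz'$ is flat on $\Om_i^2$;
\item for almost all $(x,z)$, the class of $z$ has $\nu_x$-measure at least $\gamma$;
\item if $f_i(x,z)$ is the mean of $f(x,\cdot)$ on the class of $z$, taken to be $0$ on null classes, then $f-f_i$ is quasirandom on $\Om$.
\end{enumerate}
\end{proposition}

\begin{proof}
In this proof $\Pi$ refers to the links of $\Om$ at $i$. Put
\[
K(x,z,z')=\Pi\big(f(x,z)f(x,z')\big),
\]
choosing a representative which is symmetric in $z$ and $z'$, and put
\[
D(x,z,z')=\int\big(K(x,z,t)-K(x,z',t)\big)^2\,d\nu_x(t).
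\]
Define $z\sim_xz'$ to mean $D(x,z,z')=0$. This is an equivalence relation. By Lemmas \ref{lem:flat} and \ref{lem:projection}, $D$ is flat, and (1) follows. Let $m(x,z)$ be the measure of the class of $z$. It is flat on $\Om_i^1$.

\begin{claim}
$m>0$ almost everywhere.
\end{claim}

\begin{proof}[Proof of claim]
Choose $\delta>0$ below every positive value of $D$. On $\Om_i^L$, consider the $L\times L$ matrix with entries $\Pi(f(x,z_a)f(x,z_b))$. Its entries off the diagonal are $K(x,z_a,z_b)$. By Lemma \ref{lem:projection}(2), almost everywhere it is positive semidefinite with diagonal entries at most $1$. Only finitely many test vectors are needed for this, since the matrix takes finitely many values. So it is the Gram matrix of vectors $\xi_1,\dots,\xi_L$ of length at most $1$.

The quadratic form $q(\xi)=\frac1L\sum_c\langle\xi,\xi_c\rangle^2$ has trace at most $1$. Hence it has at most $16/\delta$ eigenvalues above $\delta/16$. Let $P$ be the projection onto the corresponding eigenspaces. Then
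\[
q(\xi_a-\xi_b)\leq|P\xi_a-P\xi_b|^2+\delta/4 .
\]
By the pigeonhole principle in a ball of bounded dimension, there is $s$, depending only on $\delta$, such that for $L\geq s$ we have $q(\xi_a-\xi_b)\leq\delta/2$ for some $a<b\leq s$.

Now condition on $x,z_1,\dots,z_s$. The terms of $q(\xi_a-\xi_b)$ with $c>s$ are then independent and bounded, with mean $D(x,z_a,z_b)$. If $z_1,\dots,z_s$ are pairwise inequivalent, all these means exceed $\delta$. By Chebyshev's inequality, the probability that $z_1,\dots,z_s$ are pairwise inequivalent is therefore $O(1/L)$. As $L$ is arbitrary, it is zero.

If $\{m=0\}$ had positive measure, then with positive probability all of $z_1,\dots,z_s$ would have null classes. On that event they are almost surely pairwise inequivalent, a contradiction.
\end{proof}

Let $\gamma$ be the least positive value of $m$. This gives (2). Put
\begin{equation}\label{eq:Q}
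Q(x,z,t)=\I[z\sim_xt]/m(x,z),
\end{equation}
with $Q=0$ where $m=0$. Then $Q$ is flat on $\Om_i^2$ and symmetric in $z,t$, and $f_i(x,z)=\int Q(x,z,t)f(x,t)\,d\nu_x(t)$.

Let $r=f-f_i$. Multiply functions of two variables as matrices, with $x$ fixed and with integration against $\nu_x$. Lemma \ref{lem:projection} gives
\[
\Pi\big(r(x,z)r(x,z')\big)=K-QK-KQ+QKQ .
\]
When $m(x,z)>0$, convexity gives
\[
\int(K-QK)(x,z,z')^2\,d\nu_x(z')\leq\int Q(x,z,t)D(x,z,t)\,d\nu_x(t)=0 .
\]
So $QK=K$ almost everywhere. By symmetry $KQ=K$, and then $QKQ=K$. Hence $r(x,z)r(x,z')$ is quasirandom on $\Om_i^2$, and (3) follows from Lemma \ref{lem:links}(3).
\end{proof}

\subsection{Correction by majority}\label{sec:majority}

\begin{proof}[Proof of Theorem \ref{thm:decomposition}]
Let $V=\{1,\dots,n\}$ and let $f$ be a function on $\Om$ with $|f|\leq1$. If $n=1$, the integral of $f$ over $x_V$ is cylindrical, and subtracting it leaves a quasirandom function.

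Suppose that $n\geq2$ and that the theorem holds for smaller sets. Apply Proposition \ref{prop:classes} for each $i$. We obtain functions $f_1,\dots,f_n$, and we take $\gamma$ to be the least of the constants. It suffices to show that $h=f_1$ is flat. We first approximate it.

\begin{claim}
For every $i$ and $R$ there is a flat function $g$ on a refinement of $\Om$, with $|g|\leq1$, such that over almost every point of $\Om$ we have $g\neq f_i$ with probability at most $(1-\gamma)^R$.
\end{claim}

\begin{proof}[Proof of claim]
Refine $\Om$ by adding, at each $w\subseteq V\setminus\{i\}$, $R$ copies of $x_{w\cup\{i\}}$, sampled as in the link. A point of this refinement $\Om'$ is a tuple $(x,z,c_1,\dots,c_R)$, and $(\Om')^1_i=\Om_i^{R+1}$. Each function $f_i(x,c_a)$ omits $i$. Each function $\I[z\sim_xc_a]$ is flat on $\Om_i^{R+1}$, hence on $\Om'$ by Lemma \ref{lem:links}(2).

Let $g=f_i(x,c_a)$ for the least $a$ with $z\sim_xc_a$, and let $g=0$ if there is no such $a$. Then $g$ is flat, and it equals $f_i(x,z)$ unless every $c_a$ misses the class of $z$.
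\end{proof}

Letting $R\to\infty$, we see that each $f_i$ is orthogonal to every quasirandom function. But $f_i-f_j$ is quasirandom. So $\int(f_i-f_j)^2=0$, and all the $f_i$ are equal to $h$ almost everywhere. This allows us to correct errors in each direction in turn.

\begin{claim}
Let $g$ be flat on a refinement $\Om'$ of $\Om$, and suppose that $g=h$ almost everywhere outside a definable set $B$. Fix $i$, and write the points of $\Om'$ as $(x',z')$, with kernel $\nu'(z'|x')$, as for the link at $i$. Then some flat function on a refinement of $\Om'$ is equal to $h$ almost everywhere outside
\[
B'=\{x':\nu'_{x'}(B)\geq\gamma/2\}.
\]
\end{claim}

\begin{proof}[Proof of claim]
Passing to a refinement only pulls back $B$ and $B'$. So we may assume that $g$ is cylindrical. Partition the values of $x'$ according to the functions omitting $i$ which occur in $g$. This gives
\[
g=\sum_P\I_P(x')\,G_P(x',z'),
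\]
where each $G_P$ is a polynomial in functions omitting elements other than $i$. So $G_P$ is cylindrical on $(\Om')_i^1$.

Pull back the function $Q$ of (\ref{eq:Q}) to $(\Om')_i^2$. For each value $\tau$ of $G_P$, the function
\[
\int Q(x',z',t')\,\I[G_P(x',t')=\tau]\,d\nu'_{x'}(t')
\]
is flat on $(\Om')^1_i$ by Lemma \ref{lem:projection}. Let $G_P^*(x',z')$ be the value $\tau$ for which it exceeds $1/2$, or $0$ if there is none. Then $G^*_P$ is flat on $(\Om')^1_i$, hence on $\Om'$. Therefore $g^*=\sum_P\I_PG_P^*$ is flat on $\Om'$.

For almost every $(x',z')$ with $x'\in P\setminus B'$, the class of $z'$ has measure at least $\gamma$, and $G_P(x',\cdot)$ differs from $f_i(x',\cdot)$ on a set of measure less than $\gamma/2$. Since $f_i$ is constant on the class, its value wins the vote. So $g^*=f_i=h$ there.
\end{proof}

Choose $R$ with $(2/\gamma)^n(1-\gamma)^R<1$. The first claim gives a flat function which equals $h$ outside a set $B_0$. Apply the second claim for $i=1,\dots,n$, obtaining sets $B_1,\dots,B_n$. By Markov's inequality, for almost every value of the original variable $x_\emptyset$,
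\[
\Pp(B_n\mid x_\emptyset)\leq(2/\gamma)^n\,\Pp(B_0\mid x_\emptyset)<1 .
\]

The set $B_i$ omits $i$. It also omits every $j$ omitted by $B_{i-1}$, because the kernel at a set not containing $j$ involves only sets not containing $j$. So $B_n$ depends only on the variables at $\emptyset$.

We now have a refinement carrying a cylindrical function $g$, which equals $h$ almost everywhere outside $B_n$. Let $\lambda_\emptyset(y_\emptyset|x_\emptyset)$ be its new kernel at $\emptyset$, and condition this kernel on the complement of $B_n$. The result is again a refinement of $\Om$. Null sets remain null, $g$ remains cylindrical, and $B_n$ has become null. Hence $h$ is flat.
\end{proof}

\noindent\textbf{Remark:} The conditioning in the last step takes place at the empty set. In a link, the empty set stands for a nonempty set of vertices. So, when the induction is unwound, each tuple of vertices receives reference points chosen to suit that tuple.

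\subsection{Regular refinements}

\begin{definition}
A colouring $\chi$ of $\Om$ consists of a definable function $\chi_u$ on $\Om\res u$ for each $u\subseteq V$. Write $\chi_{<u}=(\chi_v)_{v\subsetneq u}$.

We say that $\chi$ is regular at $u\neq\emptyset$ if there are probability vectors $d_u(\cdot\mid c)$, indexed by the patterns of colours $c=(c_v)_{v\subsetneq u}$, such that for every colour $t$ the function
\[
\I[\chi_u=t]-d_u(t\mid\chi_{<u})
\]
is quasirandom on $\Om\res u$. We say that $\chi$ is regular if it is regular at every nonempty $u$.
\end{definition}

\begin{theorem}\label{thm:regular}
Let $\chi$ be a colouring of $\Om$. Then some refinement of $\Om$ has a regular colouring $\chi'$ such that $\chi'_u$ determines $\chi_u$ for every $u$, and $\chi'_V=\chi_V$.
\end{theorem}

\begin{proof}
Treat the nonempty sets $u$ in order of decreasing size. At $u$, apply Theorem \ref{thm:decomposition} to the indicator of each current colour at $u$. Refine $\Om\res u$ so that all the flat parts become cylindrical. This also refines $\Om$. Then refine the colourings at the sets $u\setminus\{i\}$ so that they determine all the functions from which these cylindrical functions are built.

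Later steps do not change the colouring at $u$, and pullback preserves quasirandomness. So at the end the flat part of $\I[\chi'_u=t]$ has the form $d_u(t\mid\chi'_{<u})$. By Lemma \ref{lem:projection}, $d_u(\cdot\mid c)$ is a probability vector whenever the pattern $c$ has positive measure. For the other patterns we may choose it freely.
\end{proof}

\section{Stochastic independence, stationarity and amalgamation}

\subsection{The Stochastic Independence Theorem}

The colours of a regular colouring behave as if they were drawn independently, one level at a time. This is the usual counting lemma, and it plays the part of the stochastic independence theorem of \cite{CL}.

\begin{theorem}[The Stochastic Independence Theorem]\label{thm:counting}
Let $J$ be a nonempty downward closed family of subsets of $V$, and let $\chi$ be regular at every nonempty $u\in J$. Then for all colours $(c_u)_{u\in J}$,
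\[
\Pp\big(\chi_u=c_u\text{ for all }u\in J\big)=\Pp(\chi_\emptyset=c_\emptyset)\prod_{\emptyset\neq u\in J}d_u(c_u\mid c_{<u}).
\]
\end{theorem}

\begin{proof}
Let $u\neq\emptyset$ be maximal in $J$. Regard the variables $(x_v)_{v\in J}$ as a system on $u$, by placing $x_v$ at $v\cap u$. This is a refinement of $\Om\res u$. For every other $v\in J$, the function $\I[\chi_v=c_v]$ omits an element of $u$. By Lemma \ref{lem:box} we may replace $\I[\chi_u=c_u]$ by $d_u(c_u\mid\chi_{<u})$ in the integral. Now remove $u$ from $J$ and use induction.
\end{proof}

\subsection{Independent systems of models}

\emph{$T$ is the complete theory of a measurable structure, and $|V|\geq2$. We write $P(V)^-$ for the family of proper subsets of $V$.}

\medskip

Every model of $T$ is measurable, and the kernels generated by the measures $\mu_X$ make sense in every model. Write $\dim(a/B)$ for the least dimension of a set definable over $B$ which contains $a$. Recall that $T$ is supersimple, and that $a$ is independent from $C$ over $B$ exactly when $\dim(a/BC)=\dim(a/B)$; see \cite{EM}.

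\begin{definition}
Let $J$ be $P(V)$ or $P(V)^-$. An independent system of models on $J$ consists of models $M_u\models T$ for $u\in J$, with commuting elementary embeddings $M_v\to M_u$ for $v\subseteq u$, such that the following holds inside each $M_u$. For every nonempty $v\subseteq u$, the model $M_v$ is independent from $\bigcup\{M_w:w\subseteq u,\ w\not\supseteq v\}$ over $\bigcup_{w\subsetneq v}M_w$.

A completion of a system on $P(V)^-$ is a model $M_V$, with embeddings, which extends it to an independent system on $P(V)$.
\end{definition}

Fix an independent system of models on $P(V)^-$, and name the elements of $M_\emptyset$. We attach to it a family of systems in the measured structure $M_\emptyset$.

For each nonempty $v\neq V$, well-order $M_v$ and take a variable $x_{v,m}$ for each $m\in M_v$. We call $m$ its \emph{actual value}. Its \emph{predecessors} are the $x_{w,m'}$ with $w\subsetneq v$ and the $x_{v,m'}$ with $m'<m$. Choose a formula $\theta(x_{v,m},p)$, where $p$ is a finite tuple of predecessors, which holds at the actual values and has the least possible dimension there. We may assume that $\theta(\cdot,p)$ is nonempty for all values of $p$. We sample $x_{v,m}$ by the normalised measure on $\theta(\cdot,p)$.

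Call a finite set $A$ of variables \emph{closed} if it contains the tuple $p$ of each of its members. The predecessor relation is well-founded, so every finite set lies in a closed one. A closed set gives a system $\Om_A$ on $V$, with no variables at $\emptyset$ or at $V$. If $A\subseteq A'$, then $\Om_{A'}$ is a refinement of $\Om_A$.

We need to lift the actual values to an arbitrary refinement. This is where we use that the $M_v$ are models.

\begin{lemma}\label{lem:models}
Let $N\prec N'$ be models, $\kappa$ a kernel and $a$ a tuple from $N$. Let $S$ be definable over $N$ with $\kappa_a(S)>0$, and let $Z$ be definable over $N'$ with $\kappa_a(Z)=0$. Then some point of $S$ in $N$ lies outside $Z$.
\end{lemma}

\begin{proof}
Suppose first that $\kappa_a=\mu_X$. We may assume $S,Z\subseteq X$. Put $d=\dim S$. If $d=0$, then $Z$ is empty. Otherwise write $Z=\zeta(y,b)$, and let $\ell$ be the dimension of the sort of $b$. Consider the tuples in $S^{\ell+1}$ whose entries all lie in a single set $\zeta(y,b')$ of dimension less than $d$. They form a set definable over $N$, of dimension at most $\ell+(\ell+1)(d-1)<(\ell+1)d$. So $N$ contains a tuple of $S^{\ell+1}$ outside it, and one of its entries is not in $Z$.

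The statement passes to composites. Choose the first coordinate so that the section of $S$ has positive measure and the section of $Z$ is null, and then choose the second. It passes to conditioned kernels by intersecting $S$ and $Z$ with the conditioning set.
\end{proof}

\begin{lemma}\label{lem:lifting}
Let $\Om'$ be a refinement of $\Om_A$ with no variables at $V$. Suppose that we are given finitely many triples $(u,N,Z)$, where $Z$ is a null definable subset of $\Om'\res u$, and either $u\neq V$ and $N=M_u$, or $u=V$ and $N$ is a completion. Give the old variables their actual values. Then the new variables $y_v$ can be given values in $M_v$ so that, for every triple, the resulting point in $N$ lies outside $Z$.
\end{lemma}

\begin{proof}
Go through the sets $v$ in order of increasing size. At $v$, fix the old variables in increasing order, and then fix $y_v$. We maintain the condition that, for every triple, $Z$ has conditional measure zero in $N$ given the values fixed so far. When we come to a variable at $v\subseteq u$, the values which would violate the condition form a null set for its kernel. This set is definable in $N$ over the values already fixed.

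Suppose that the variable is $x_{v,m}$. The values already fixed are actual values of predecessors, or lie in models $M_w$ with $w\not\supseteq v$. By independence, the dimension of $m$ over these values is that of $\theta(\cdot,p)$. So $m$ avoids the null set.

Suppose that the variable is $y_v$. Embed the finitely many relevant models $N$ in one elementary extension of $M_v$, and apply Lemma \ref{lem:models} to the union of the null sets.
\end{proof}

\begin{theorem}[The Stationarity Theorem]\label{thm:stationarity}
Let $(M_u)$ be an independent system of models on $P(V)^-$. Let $X$ be nonempty and definable over $M_\emptyset$, and for each $i\in V$ let $\phi_i(z)$ be a formula over $M_{V\setminus\{i\}}$. Then $\mu_X(\bigwedge_i\phi_i)$ has the same value in all completions.
\end{theorem}

\begin{proof}
Choose a closed set $A$ with variables for all the parameters. Then $\mu_X(\bigwedge_i\phi_i)$ is a definable function $\Phi$ on $\Om_A$. It is the average of a cylindrical function on the refinement which adds $z$ at $\emptyset$. By Lemma \ref{lem:projection}, $\Phi$ is flat. So on some refinement it equals a cylindrical function $g$ outside a null set $Z$. Neither function involves variables at $V$, so we discard those.

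Given two completions, Lemma \ref{lem:lifting} provides one lift of the actual values which avoids $Z$ in both. The value of $g$ at this lift is computed in the models $M_{V\setminus\{i\}}$, so it is the same in both.
\end{proof}

\begin{theorem}[The Amalgamation Theorem]\label{thm:amalgamation}
In a measurable theory, every independent system of models on $P(V)^-$ has a completion.
\end{theorem}

\begin{proof}
Let $p_i$ be the type in $M_{V\setminus\{i\}}$ of the actual values of the variables $x_{v,m}$ with $i\notin v$. Take formulas $\phi_i\in p_i$ and a closed set $A$ containing their variables.

\begin{claim}
$\bigwedge_i\phi_i$ has positive measure in $\Om_A$.
\end{claim}

\begin{proof}[Proof of claim]
By Theorem \ref{thm:regular}, some refinement $\Om'$ has a regular colouring $\chi$ such that $\chi_{V\setminus\{i\}}$ determines $\phi_i$. Discard the variables at $V$. Let $Z_i$ be the set of points of $\Om'\res(V\setminus\{i\})$ whose pattern of colours has measure zero. It is null. Lift the actual values so as to avoid every $Z_i$, and let $c_v$ be the colour of the lift at $v$, computed in $M_v$.

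Apply Theorem \ref{thm:counting} to the subsets of each $V\setminus\{i\}$. It shows that $\Pp(\chi_\emptyset=c_\emptyset)$ and all the numbers $d_v(c_v\mid c_{<v})$ with $v\neq V$ are positive. By the same theorem for $J=P(V)^-$, the whole pattern $(c_v)$ has positive measure. Every point with this pattern satisfies all the $\phi_i$.
\end{proof}

By compactness, $\bigcup_ip_i$ has a realisation, in some model $M_V$, which avoids every null definable subset of every $\Om_A$. This realisation gives commuting elementary embeddings $M_u\to M_V$.

It remains to check independence. Fix a variable $x=x_{v,m}$, with its formula $\theta(x,p)$. Let $q$ be a finite tuple of predecessors and of variables at sets $w\not\supseteq v$. Both $p$ and $q$ can be sampled before $x$. So for any formula $\zeta$, the condition
\[
\zeta(x,q)\quad\text{and}\quad\dim\zeta(\cdot,q)<\dim\theta(\cdot,p)
\]
defines a null set, which our realisation avoids. Hence $m$ is independent from $\bigcup_{w\not\supseteq v}M_w$ over its predecessors. Transitivity along the well-ordering of $M_v$ finishes the proof.
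\end{proof}

\noindent\textbf{Remarks:} (1) Supersimplicity is not enough for Theorem \ref{thm:amalgamation}. In the generic tetrahedron-free $3$-graph, build a system with $|V|=4$ by free amalgamation, except that chosen new points $a_i\in M_{\{i\}}$ span an edge in each $M_{\{i,j,k\}}$. It has no completion. This gives another proof that this structure is not measurable \cite{BJM}.

(2) The models cannot be replaced by algebraically closed sets of elements, even over a base model. Take a random bipartite graph $R(a,x)$. For each $a$ take an independent random graph on the neighbours of $a$, and let $S(a,x,y,z)$ say that $x,y,z$ span an odd number of its edges. Keep only $R$ and $S$. The probability of each one-point extension depends only on the isomorphism type in this language, and every possible extension has positive probability. So the structure is homogeneous and measurable, with trivial algebraic closure. Now take a new $a$ with no neighbours in the base model, and four new neighbours $x_1,\dots,x_4$ of $a$. Require $S(a,\cdot)$ to hold of exactly one of their triples. Any four of these five points can be realised, but parity rules out all five.

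\section{Regularity for finite hypergraphs and their limits}

\subsection{A hypergraph regularity lemma for asymptotic classes}

\emph{$\C$ is a class of finite structures, $\e:\C\to(0,1]$ is a function, and $V=\{1,\dots,n\}$.}

\begin{definition}
We say that $\C$ has definable densities with error $\e$ if for all formulas $\phi(x,y)$ and $\theta(x,y)$ there are finitely many formulas $\psi_j(y)$, real numbers $\lambda_j$ and a constant $C$ with the following property. If $M\in\C$ and $\theta(M,b)\neq\emptyset$, then some $\psi_j(b)$ holds, and whenever $\psi_j(b)$ holds,
\[
\Big|\frac{|\phi(M,b)\cap\theta(M,b)|}{|\theta(M,b)|}-\lambda_j\Big|\leq C\e(M).
\]
\end{definition}

One-dimensional asymptotic classes \cite{MS} have this property with $\e=|M|^{-1/2}$. By \cite{CDM}, they include the finite fields. Asymptotic classes of any dimension \cite{Elwes}, in a countable language, have it for some $\e$ which tends to $0$ as $|M|\to\infty$. By \cite{Frobenius,RT}, the structures induced by the difference fields $K_q$ on a family of varieties of finite total dimension have it with $\e=q^{-1/2}$.

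Given finite sets $X_i$, write $X_u=\prod_{i\in u}X_i$, with the box norm of the uniform measure. Suppose that $\W_v$ is a partition of $X_v$ for each nonempty $v\subsetneq u$. A \emph{polyad} in $X_u$ is a nonempty set obtained by prescribing the part of $\W_v$ for every such $v$. When $|u|=1$, the only polyad is $X_u$.

\begin{theorem}\label{thm:finite}
Suppose that $\C$ has definable densities with error $\e$. For all formulas $\phi(x_1,\dots,x_n,y)$ and $\theta_i(x_i,y)$ there is $N$ with the following property. Let $M\in\C$, let $b$ be a tuple from $M$, and suppose that each $X_i=\theta_i(M,b)$ has at least $N$ elements. Then for every nonempty $u\subseteq V$ there is a partition $\W_u$ of $X_u$ into at most $N$ parts, such that:
\begin{enumerate}
\item every $W\in\W_u$ lies in a polyad $W^-$, and $\W_V$ is obtained by splitting each polyad of $X_V$ according to $\phi(\cdot,b)$;
\item every polyad in $X_u$ has at least $|X_u|/N$ elements, and so does every part of $\W_u$ when $u\neq V$;
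\item for every $W\in\W_u$,
\[
\Big\|\I_W-\frac{|W|}{|W^-|}\I_{W^-}\Big\|^{2^{|u|}}\leq N\e(M).
\]
\end{enumerate}
\end{theorem}

The estimate displayed in the introduction follows from (3) and Lemma \ref{lem:box}.

\begin{proof}
Suppose that for every $N$ there is a counterexample $(M_N,b_N)$. Then $\e(M_N)<1/N$, since otherwise trivial partitions below $V$ would do. Let $(M,b)$ be a nonprincipal ultraproduct, with $b$ named. Now $\e$ is infinitesimal and each $X_i$ is infinite. The density of a singleton in $X_i$ is within $O(\e)$ of a real number, so $1/|X_i|=O(\e)$.

Let $\K$ consist of the kernels for which there is an internal family of probability measures giving the same integral of each definable function, up to an error $O(\e)$ uniform in the parameters. This family is closed under composition and conditioning, and it commutes because finite sums do. By hypothesis it contains the limit of the uniform measure on each $X_i$. Apply Theorem \ref{thm:regular} to the system given by the $X_i$, with $\chi_V$ the indicator of $\phi$. We obtain a refinement $\Om'$ and a regular colouring $\chi$.

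We now choose a random section of $\Om'$. Go through the sets $u$ in order of increasing size. For each tuple in $X_u$, independently, sample a value of the new variable at $u$ from its internal measure. This turns each $\chi_u$ into an internal colouring of $X_u$. Put
\[
F_{u,t}=\I[\chi_u=t]-d_u(t\mid\chi_{<u}).
\]
Over a box in $X_u$ with two distinct points in each coordinate, the sampled values have the same law as in the doubling of $\Om'\res u$. The other boxes form a proportion $O(\e)$. So the expectation of $\|F_{u,t}\|^{2^{|u|}}$ is $O(\e)$. By Theorem \ref{thm:counting}, the expected proportion of tuples with $d_u(\chi_u\mid\chi_{<u})=0$ is also $O(\e)$. These finitely many quantities are nonnegative, so for some section they are all $O(\e)$.

Next go through the nonempty $u\neq V$ in order of increasing size. Whenever $d_u(\chi_u\mid\chi_{<u})=0$ at a tuple, give the tuple a colour for which this number is positive. Only a proportion $O(\e)$ of each $X_u$ is affected, so we still have $\|F_{u,t}\|^{2^{|u|}}=O(\e)$.

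Let $\W_u$ be the partition of $X_u$ by the values of $(\chi_v)_{v\subseteq u}$. Then (1) holds. By the proof of Theorem \ref{thm:counting}, the density of a polyad, or of a part with $u\neq V$, is infinitely close to a product of positive numbers $d_v(c_v\mid c_{<v})$. This gives (2).

For $W\in\W_u$ with colour $t$, we have $\I_{W^-}F_{u,t}=\I_W-d\,\I_{W^-}$ for a constant $d$. By Lemma \ref{lem:box} this function has box norm $O(\e^{2^{-|u|}})$. Its mean obeys the same bound, so by (2) we may replace $d$ by $|W|/|W^-|$. This gives (3).

So the conclusion holds in $M$ for some standard $N_0$, with internal partitions. By \L o\'s's theorem it holds in some $M_N$ with $N\geq N_0$, a contradiction.
\end{proof}

\subsection{Step limits and finite forcibility}

\emph{We fix $k\geq2$. A $k$-graph is a $k$-uniform hypergraph, not necessarily partite.}

\medskip

By a \emph{limit} we mean the law of a random $k$-graph $H$ on $\Nn$ which is invariant under permutations, and whose restrictions to disjoint sets are independent. These laws describe the convergent sequences of finite $k$-graphs, and they are the extreme points among the invariant laws; see \cite{Austin}. For a $k$-graph $F$ on $[m]$, its \emph{density} $t(F)$ is the probability that $H$ induces $F$ on $[m]$. For $r\leq m$ and distinct vertices $a_1,\dots,a_r$, the \emph{rooted density} $t_F(a_1,\dots,a_r)$ is the limiting proportion of extensions to an $m$-tuple which induce $F$. It exists almost surely.

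Let $\A_r$ be the space of formal linear combinations of rooted densities with $r$ roots. We use the basic rules of flag algebras \cite{Razborov}. Multiplying such expressions, permuting or adding roots, and averaging over a root again give such expressions, by formulas which do not depend on $H$. Averages over different roots commute. Averaging over all roots gives the expectation.

\begin{definition}
A limit is a step limit if it arises as follows. Each nonempty set of at most $k$ vertices receives, independently, a uniformly random linear order and a random label from a fixed finite probability space. Whether a $k$-set is an edge depends only on the isomorphism type of the data on its subsets.

A limit is finitely forcible if there are finitely many $k$-graphs such that no other limit gives all of them the same densities.
\end{definition}

For $k=2$, the step limits are those given by step graphons. For $k=3$, the orders allow examples such as the cyclic triangles of a random tournament.

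\begin{theorem}\label{thm:limits}
A limit is a step limit if and only if each of its rooted densities almost surely lies in a fixed finite set. Every step limit is finitely forcible.
\end{theorem}

\begin{proof}
In a step limit, a rooted density is a function of the data on the subsets of the roots. So it takes finitely many values. Conversely, suppose that each rooted density of $H$ takes finitely many values. We show that $H$ is a step limit and is finitely forcible.

Let $M$ be a typical sample of $H$, with a predicate for each level set of each rooted density. On tuples of distinct vertices, every quantifier-free definable function is given by an element of some $\A_r$. So for a quantifier-free formula $\psi(a,y)$, the natural density of its set of solutions is a quantifier-free definable function of $a$. If this density is zero, then by invariance there is almost surely no solution outside $a$. Hence $M$ eliminates quantifiers, and natural density is a kernel $\mu$ which commutes with itself. Let $\K$ be the family it generates. Every kernel in $\K$ has a definable density with respect to a power of $\mu$.

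We need a symmetric form of Theorem \ref{thm:regular}. A \emph{symmetric system} is a finite ordered list of kinds of variables, each with an arity $j\geq0$ and a kernel. On a finite set $I$, there is one variable of that kind for each injective $j$-tuple from $I$. It is sampled from variables of earlier kinds attached to tuples of entries of that $j$-tuple. Grouping the variables by the underlying set of their tuple gives a system $\Om_I$ on $I$. Any refinement of $\Om_{[j]}$ can be absorbed into the list: for each $w\subseteq[j]$, in order of size, add a kind of arity $|w|$ with the new kernel at $w$.

Start with one kind, of arity $1$ and with kernel $\mu$, and let $\chi_k$ be the edge relation. For $j=k,\dots,1$, proceed as follows. Replace $\chi_j$ by the list of its values on all orderings of $[j]$. Apply Theorem \ref{thm:decomposition} to each colour, and absorb a refinement on which the flat parts are cylindrical. Choose a colouring $\chi_{j-1}$ of $\Om_{[j-1]}$ which determines all the functions from which they are built.

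For every $m$, we obtain a colouring of $\Om_{[m]}$ which is regular at all nonempty sets of size at most $k$, with vectors $d_j$ independent of $m$. By Theorem \ref{thm:counting}, given $\chi_0$, the colours can be generated one level at a time, independently for different sets of size $j$, with law $d_j$. By symmetry it does not matter in which order the elements of a set are read. So we may read them in a uniformly random order, and draw the colour using a finite probability space on which all the vectors $d_j(\cdot\mid c)$ are realised. Thus $H$ is a finite mixture of step limits, indexed by $\chi_0$. Being extreme, it is one of them.

It remains to prove finite forcibility. Express the densities of the kernels, and the indicators of the colours, as elements of the spaces $\A_r$. The computation of the law of $H$ used only the following facts.
\begin{enumerate}
\item The density of each kernel takes values in a given finite set of nonnegative numbers, and integrates to $1$ over the variable it samples.
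\item At each level the indicators of the colours take the values $0$ and $1$ and sum to $1$. The colouring $\chi_k$ gives the edge relation, and $\chi_0$ has a given law.
\item Each function $\I[\chi_j=t]-d_j(t\mid\chi_{<[j]})$ has box norm zero.
\end{enumerate}
These amount to finitely many assertions that some $\Phi\in\A_r$ vanishes almost surely. Each says that $\Phi^2$ has expectation zero, which is a linear equation in finitely many densities $t(F)$.

Let $H'$ be a limit which agrees with $H$ on these densities. Then (1)--(3) hold for the same expressions in $H'$. The proofs of Lemma \ref{lem:box} and Theorem \ref{thm:counting} use only exchanges of integrals and the Cauchy--Schwarz inequality, so they apply to these expressions in $H'$ as well. They give the same law for the edges on $[m]$, for every $m$. Hence $H'=H$.
\end{proof}

Our proof of Theorem \ref{thm:finite} passes through an ultraproduct and gives no explicit bound on $N$. We also have no explicit bound on the size of the $k$-graphs needed to force a step limit in terms of its number of labels. It would be interesting to find either.

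\begin{thebibliography}{AMSW24}

\bibitem[AMSW24]{AMSW}
S.~Anscombe, D.~Macpherson, C.~Steinhorn and D.~Wolf.
Multidimensional asymptotic classes. arXiv:2408.00102, 2024.

\bibitem[Aus08]{Austin}
T.~Austin.
On exchangeable random variables and the statistics of large graphs and hypergraphs.
\emph{Probability Surveys}, 5:80--145, 2008.

\bibitem[BJM24]{BJM}
S.~Braunfeld, C.~Jahel and P.~Marimon.
When invariance implies exchangeability (and applications to invariant Keisler measures). Preprint, 2024.

\bibitem[BLR93]{BLR}
M.~Blum, M.~Luby and R.~Rubinfeld.
Self-testing/correcting with applications to numerical problems.
\emph{J. Comput. System Sci.}, 47:549--595, 1993.

\bibitem[CDM92]{CDM}
Z.~Chatzidakis, L.~van den Dries and A.~Macintyre.
Definable sets over finite fields.
\emph{J. Reine Angew. Math.}, 427:107--135, 1992.

\bibitem[CH99]{CH}
Z.~Chatzidakis and E.~Hrushovski.
Model theory of difference fields.
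\emph{Trans. Amer. Math. Soc.}, 351:2997--3071, 1999.

\bibitem[CH21]{ChevalierHrushovski}
A.~Chevalier and E.~Hrushovski.
Piecewise interpretable Hilbert spaces. Preprint, 2021.

\bibitem[CL22]{CL}
A.~Chevalier and E.~Levi.
An algebraic hypergraph regularity lemma. arXiv:2204.01158, 2022.

\bibitem[CT25]{CT}
A.~Chernikov and H.~Towsner.
Averages of hypergraphs and higher arity stability. Preprint, 2025.

\bibitem[CW26]{CW}
A.~Chernikov and F.~Westhead.
On $n$-distality, $n$-triviality and hypergraph regularity in NIP theories. arXiv:2605.04714, 2026.

\bibitem[Elw07]{Elwes}
R.~Elwes.
Asymptotic classes of finite structures.
\emph{J. Symbolic Logic}, 72:418--438, 2007.

\bibitem[EM08]{EM}
R.~Elwes and D.~Macpherson.
A survey of asymptotic classes and measurable structures.
In \emph{Model Theory with Applications to Algebra and Analysis}, volume~2. Cambridge University Press, 2008.

\bibitem[Eva23]{Evans}
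D.~M. Evans.
Higher amalgamation properties in measured structures.
\emph{Model Theory}, 2, 2023.

\bibitem[GMS15]{GMS}
D.~Garc\'ia, D.~Macpherson and C.~Steinhorn.
Pseudofinite structures and simplicity.
\emph{J. Math. Log.}, 15, 2015.

\bibitem[Gow07]{Gowers}
W.~T. Gowers.
Hypergraph regularity and the multidimensional Szemer\'edi theorem.
\emph{Ann. of Math.}, 166:897--946, 2007.

\bibitem[Hru22]{Frobenius}
E.~Hrushovski.
The elementary theory of the Frobenius automorphisms. Preprint, version of 2022.

\bibitem[Hru24]{Hru}
E.~Hrushovski.
Approximate equivalence relations.
\emph{Model Theory}, 3, 2024.

\bibitem[Ish06]{Ishigami}
Y.~Ishigami.
A simple regularization of hypergraphs. Preprint, 2006.

\bibitem[LS08]{LS}
L.~Lov\'asz and V.~T. S\'os.
Generalized quasirandom graphs.
\emph{J. Combin. Theory Ser. B}, 98:146--163, 2008.

\bibitem[MS08]{MS}
D.~Macpherson and C.~Steinhorn.
One-dimensional asymptotic classes of finite structures.
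\emph{Trans. Amer. Math. Soc.}, 360:411--448, 2008.

\bibitem[PS13]{PS}
A.~Pillay and S.~Starchenko.
Remarks on Tao's algebraic regularity lemma. Preprint, 2013.

\bibitem[Raz07]{Razborov}
A.~A. Razborov.
Flag algebras.
\emph{J. Symbolic Logic}, 72:1239--1282, 2007.

\bibitem[RS04]{RS}
V.~R\"odl and J.~Skokan.
Regularity lemma for $k$-uniform hypergraphs.
\emph{Random Structures \& Algorithms}, 25:1--42, 2004.

\bibitem[RT06]{RT}
M.~Ryten and I.~Toma\v si\'c.
ACFA and measurability.
\emph{Selecta Math.}, 11:523--537, 2006.

\bibitem[Tao15]{Tao}
T.~Tao.
Expanding polynomials over finite fields of large characteristic, and a regularity lemma for definable sets.
\emph{Contrib. Discrete Math.}, 10:22--98, 2015.

\bibitem[Ton26]{Tong}
M.~Tong.
Homogeneous hypergraph regularity lemmas via $k$-strong honest definitions. arXiv:2607.19202, 2026.

\bibitem[TW21]{TW}
C.~Terry and J.~Wolf.
Irregular triads in 3-uniform hypergraph regularity. Preprint, 2021.

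\end{thebibliography}

\end{document}
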